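# Sharp error estimates for postprocessed bilinear boundary controls, without assumptions on the active set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider optimal control of a Robin coefficient, discretized by linear finite elements and piecewise constant controls and then postprocessed. In two and three dimensions we prove the error bound $h^{2-1/q}$ for $W^{2,q}$ states, and $h^2|\ln h|^{1/2}$ for slightly smoother ones. We assume only the no-gap second-order condition and make no hypothesis on the active set. Both rates are optimal. In particular, the factor $|\ln h|^{1/2}$ occurs for $C^\infty$ data on quasi-uniform meshes. A mild grading that keeps $O(h^{-n})$ elements removes it.

## 1. Setting and results

### 1.1 The problem

Let $\Omega\subset\mathbb R^n$, $n\in\{2,3\}$, be a bounded $C^2$ domain or a convex polytope, with boundary $\Gamma$. We write $\|\cdot\|_A$ and $(\cdot,\cdot)_A$ for the norm and inner product of $L^2(A)$, and $\|\cdot\|_{-1}$ for the norm of $H^1(\Gamma)^*$.

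Let $f,y_d\in L^2(\Omega)$, $g\in L^2(\Gamma)$, $\alpha>0$ and $0\le u_a<u_b<\infty$. The problem is to minimize
$$j(u)=\tfrac12\|y-y_d\|_\Omega^2+\tfrac\alpha2\|u\|_\Gamma^2\quad\text{over }U_{ad}=\{u\in L^2(\Gamma):u_a\le u\le u_b\},$$
where $-\Delta y+y=f$ in $\Omega$ and $\partial_ny+uy=g$ on $\Gamma$. Put
$$a_u(y,\chi)=(\nabla y,\nabla\chi)_\Omega+(y,\chi)_\Omega+(uy,\chi)_\Gamma .$$
The state $y$ and the adjoint state $p$ solve
$$a_u(y,\chi)=(f,\chi)_\Omega+(g,\chi)_\Gamma,\qquad a_u(p,\chi)=(y-y_d,\chi)_\Omega\qquad\forall\chi\in H^1(\Omega).\tag{1}$$
The functional $j$ is smooth on an $L^2(\Gamma)$-neighbourhood of $U_{ad}$, and $j'(u)=\alpha u-yp$ [W, §3].

Let $\Pi(t)=\max(u_a,\min(u_b,t))$. A control $\bar u$ with states $\bar y,\bar p$ is *stationary* if
$$\bar u=\Pi(\bar\varphi),\qquad\bar\varphi=\bar y\bar p/\alpha .$$
The critical cone $\mathcal C$ consists of those $v\in L^2(\Gamma)$ with $v=0$ where $\bar\varphi\notin[u_a,u_b]$, $v\ge0$ where $\bar\varphi=u_a$, and $v\le0$ where $\bar\varphi=u_b$. The no-gap second-order condition is
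$$j''(\bar u)[v,v]>0\qquad\forall v\in\mathcal C\setminus\{0\}.\tag{SSC}$$

As in [W], we use conforming triangulations that cover $\Omega$ exactly. Each element $T$, of diameter $h_T$, is the image of the reference simplex under a $C^2$ diffeomorphism $F_T$. These maps are compatible on common faces and satisfy
$$|DF_T|\le Ch_T,\qquad|(DF_T)^{-1}|\le Ch_T^{-1},\qquad|D^2F_T|\le Ch_T^2 .$$
For affine elements this is shape regularity. We do not assume quasi-uniformity. Put $h=\max_Th_T$, and define the function $\mathfrak h$ by $\mathfrak h|_T=h_T$. Constants depend on the mesh only through the three bounds above, and $h$ is always small.

Let $V_h$ be the space of continuous $\chi$ such that every $\chi\circ F_T$ is affine. Let $Q_h$ be the $L^2(\Gamma)$-projection onto functions that are constant on each boundary face. The discrete states $y_h,p_h$ solve (1) in $V_h$, and they define the discrete objective $j_h$. It is minimized over piecewise constant controls in $U_{ad}$. A discrete stationary point $u_h$ and its *postprocessed control* $\tilde u_h$, in the sense of Meyer and Rösch [MR], satisfy
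$$u_h=\Pi(Q_h\varphi_h),\qquad\tilde u_h=\Pi(\varphi_h),\qquad\varphi_h=y_hp_h/\alpha .$$

### 1.2 Known results

To my knowledge, the best result for this problem is Winkler's [W]:
$$\|\bar u-\tilde u_h\|_\Gamma\le Ch^{2-2/q}|\ln h|\qquad\text{if }\bar y,\bar p\in W^{2,q}(\Omega),\ q<\infty .$$
It requires $n=2$, $\Gamma\in C^3$, quasi-uniform meshes, and coercivity of $j''(\bar u)$ on all of $L^2(\Gamma)$. It also requires the *structural assumption* that the faces meeting both the active and the inactive set have total measure $O(h)$.

For related problems the following is known.

- For additive Neumann control, the rate $h^2|\ln h|^{3/2}$ is proved under the structural assumption in [APR] (polygons), [KP] (semilinear equations, with a critical cone) and [APW] (polyhedra).
- Pfefferer and Vexler [PV] treat unconstrained Neumann control on convex polyhedra. They obtain $h^{3/2+s}$ for a range of $s<1/2$, and $h^2|\ln h|$ when all edge angles are below $2\pi/3$. They note that their extension to postprocessing with constraints needs the structural assumption.
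- For distributed bilinear control, Casas, Chrysafinos and Mateos [CCM] obtain $h^2$ under the no-gap condition and an additional hypothesis of the usual kind.

### 1.3 New results

Let $d=\operatorname{dist}(\cdot,\Gamma)$, $\rho=d+h$ and $\Omega_t=\{x\in\Omega:d(x)<t\}$. Write $|w|_2=|w|+|\nabla w|+|\nabla^2w|$ pointwise, and set
$$\Lambda=|\bar y|_2+|\bar p|_2,\qquad \mathcal E_h=h^2+h^{3/2}\|\Lambda\|_{\Omega_{2h}}+h\|\mathfrak h\rho^{-1/2}\Lambda\|_\Omega .$$
For $0\le\theta\le1/2$ we measure regularity by the condition
$$\|\Lambda\|_{\Omega_t}\le Ct^\theta\qquad\forall t>0.\tag{$R_\theta$}$$
If $\bar y,\bar p\in W^{2,q}(\Omega)$ with $2\le q\le\infty$, it holds with $\theta=1/2-1/q$ by Hölder's inequality. If $\bar y,\bar p\in H^s(\Omega)$ with $s>5/2$, it holds with $\theta=1/2$ by (4) below.

**Theorem 1.** *Let $\bar u$ be stationary and satisfy (SSC), and let $\bar y,\bar p\in H^2(\Omega)$. There are $\varepsilon,h_0,C>0$ such that the following hold for $h\le h_0$.*

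*(a) The discrete problem has a local minimizer with $\|u_h-\bar u\|_\Gamma<\varepsilon$.*

*(b) Every discrete stationary point with $\|u_h-\bar u\|_\Gamma\le\varepsilon$ satisfies $\|u_h-\bar u\|_\Gamma\le Ch$ and*
$$\|\bar u-\tilde u_h\|_\Gamma+\|\bar y-y_h\|_\Gamma+\|\bar p-p_h\|_\Gamma\le C\mathcal E_h .$$

*(c) Under $(R_\theta)$,*
$$\mathcal E_h\le C\begin{cases}h^{3/2+\theta}&\text{if }\theta<1/2,\\ h^2|\ln h|^{1/2}&\text{if }\theta=1/2,\\ h^2&\text{if }\theta=1/2\text{ and }\mathfrak h\le Ch\rho^\gamma\text{ for some fixed }\gamma>0.\end{cases}$$

A mesh with $\mathfrak h\simeq h\rho^\gamma$ and $\gamma<1/n$ has at most $Ch^{-n}\int_\Omega d^{-n\gamma}=O(h^{-n})$ elements. So the logarithm can be removed without changing the order of the number of unknowns.

**Corollary 2.** *Let $\Gamma\in C^3$, let $\bar u$ be stationary and satisfy (SSC), and let $u_h$ be as in Theorem 1(b).*

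*(i) If $f,y_d\in L^q(\Omega)$ and $g\in W^{1-1/q,q}(\Gamma)$ with $2\le q<\infty$, then $\|\bar u-\tilde u_h\|_\Gamma\le Ch^{2-1/q}$.*

*(ii) If $f,y_d\in H^s(\Omega)$ and $g\in H^{s+1/2}(\Gamma)$ for some $s\in(1/2,1)$, then $\|\bar u-\tilde u_h\|_\Gamma\le Ch^2|\ln h|^{1/2}$. On the graded meshes of Theorem 1(c) the bound is $Ch^2$.*

For the lower bounds let $\Sigma=(0,1)^2$. Let $\Omega$ be either $\Sigma$, or a $C^\infty$ domain with $\Sigma\subset\Omega$ and $\partial\Sigma\cap\Gamma=[0,1]\times\{0\}$. For $N=2^L$, consider quasi-uniform meshes with $h\simeq1/N$ that divide $\Sigma$ into $N^2$ equal squares, each cut by one diagonal. Such meshes arise by uniform refinement of a coarse mesh, followed by flipping diagonals.

**Theorem 3.** *For each $\theta\in(0,1/2]$ there are data and a stationary control $\bar u$ such that $(R_\theta)$ holds, the constraints are inactive, and $j''(\bar u)$ is coercive on $L^2(\Gamma)$. For large $N$, the controls in Theorem 1(b) satisfy the following.*

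*(i) If $\theta<1/2$, then $\|\bar u-\tilde u_h\|_\Gamma\ge ch^{3/2+\theta}$ for every choice of diagonals. Here $\bar y,\bar p\in W^{2,q}(\Omega)$ whenever $\theta>1/2-1/q$.*

*(ii) If $\theta=1/2$, the data and states are $C^\infty$, and for a suitable choice of diagonals $\|\bar u-\tilde u_h\|_\Gamma\ge ch^2|\ln h|^{1/2}$.*

Thus Winkler's rate improves to $h^{2-1/q}$ under the same regularity, and this exponent is optimal for $W^{2,q}$ states. The restrictions to two dimensions, quasi-uniform meshes and full coercivity disappear, as does the structural assumption. For smooth data, the exact worst-case rate on quasi-uniform meshes is $h^2|\ln h|^{1/2}$. Theorem 1 also holds for additive Neumann control (Remark 9).

**Origin of the methods.** Duality weighted by the distance to the boundary is taken from [PV], where the finite element rate for $\theta<1/2$ essentially appears; boundary strips are used in [MW]. Lemma 5, which replaces the structural assumption, is a finite-difference form of the argument behind Kato's inequality. Lemma 8 applies the usual second-order compactness argument (see [CT]) to Robinson's normal map [R]. Examples that force logarithms in the *maximum* norm are given in [H] and [K].

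## 2. Preliminaries

We use the following standard facts.

**Interpolation** [B]. The nodal interpolant $I_h$ satisfies
$$\|w-I_hw\|_T+h_T\|\nabla(w-I_hw)\|_T\le Ch_T^2\|w\|_{H^2(T)}.\tag{2}$$
For $\chi\in V_h$, differentiating $\chi\circ F_T$ twice gives $|\nabla^2\chi|\le C|\nabla\chi|$ in $T$. A boundary face $E$ of $T$ has $|E|\simeq h_E^{n-1}$, where $h_E:=h_T$, and $\|w-Q_hw\|_E\le Ch_E\|w\|_{H^1(E)}$. Also $\max_T\rho\le2\min_T\rho$, so powers of $\rho$ may be inserted in (2).

**Regularity.** The problem $-\Delta w+w=F$, $\partial_nw=0$ satisfies $\|w\|_{H^2(\Omega)}\le C\|F\|_\Omega$ [G, Chapters 2 and 3]. For $w\in H^1(\Omega)$ with $\Delta w\in L^2(\Omega)$ and $\partial_nw\in L^2(\Gamma)$,
$$\|w\|_{H^1(\Gamma)}+\|d^{1/2}|w|_2\|_\Omega\le C\big(\|w\|_{H^1(\Omega)}+\|\Delta w\|_\Omega+\|\partial_nw\|_\Gamma\big).\tag{3}$$
For harmonic $w$ this follows from [JK1], [V] and [JK2, Theorem 4.1]; see also [PV, §2]. In general, subtract the Newton potential of $\Delta w$, which lies in $H^2(\Omega)$.

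**Traces.** We have $H^2(\Omega)\subset L^\infty(\Omega)$, and the trace maps $H^1(\Omega)$ into $L^4(\Gamma)$. Applying the trace theorem on translates of the local boundary graphs gives
$$\|w\|_{L^4(\Omega_t)}\le Ct^{1/4}\|w\|_{H^1(\Omega)},\qquad\|w\|_{\Omega_t}\le Ct^{1/2}\|w\|_{H^s(\Omega)}\quad(s>1/2).\tag{4}$$

Cover $\Gamma$ by finitely many patches: the facets if $\Omega$ is a polytope, and overlapping $C^2$ graphs over balls otherwise. For small $h$, each boundary face lies in one patch. Let $H^2_{\rm pw}(\Gamma)$ be the space of functions that are $H^2$ in the coordinates of every patch, with the sum of these norms.

**Lemma 4.** *(a) If $w\in H^1(\Omega)$ and $\|d^{1/2}|w|_2\|_\Omega\le1$, there is $\chi\in V_h$ with*
$$\|\rho^{1/2}(w-\chi)\|_\Omega+h\|\rho^{1/2}\nabla(w-\chi)\|_\Omega\le Ch^2 .$$
*In particular, $\|w-\chi\|_\Omega+h\|w-\chi\|_{H^1(\Omega)}\le Ch^{3/2}$.*

*(b) If $w\in H^2(\Omega)$, there is $w^h\in H^2_{\rm pw}(\Gamma)$ with*
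$$\|w-w^h\|_\Gamma+h^2\|w^h\|_{H^2_{\rm pw}(\Gamma)}\le Ch^{3/2}\||w|_2\|_{\Omega_{2h}} .$$

*Proof.* Take a finite smooth partition of unity $(\kappa_k)$ on $\overline\Omega$, subordinate to Lipschitz graph charts and one interior set. Let $\nu_k$ be the inward vertical unit vector of the chart, chosen arbitrarily for the interior set. Put $A_k=\overline\Omega\cap\operatorname{supp}\kappa_k$. For $x\in A_k$ and small $s,t>0$ we have $x+s\nu_k\in\Omega$ and
$$d(x+s\nu_k)\ge c(d(x)+s),\qquad\int_{A_k\cap\Gamma}\int_0^t|F(x+s\nu_k)|\,ds\,dx\le C\int_{\Omega_t}|F|.\tag{5}$$
Choose $\eta\in C_c^\infty(1,2)$ with $\int\eta=1$ and $\int s\eta(s)\,ds=0$. Define
$$Mw(x)=\sum_k\kappa_k(x)\int\eta(s)\,w(x+hs\nu_k)\,ds .$$
Taylor's formula along $\nu_k$ and the product rule give, almost everywhere,
$$\begin{aligned}|Mw-w|+h|\nabla(Mw-w)|&\le Ch\sum_k1_{A_k}\int_0^{2h}|\nabla^2w(\cdot+s\nu_k)|\,ds,\\ |Mw|_2&\le Ch^{-1}\sum_k1_{A_k}\int_h^{2h}|w|_2(\cdot+s\nu_k)\,ds.\end{aligned}\tag{6}$$

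(a) For $0<s\le2h$ and $x\in A_k$, (5) gives $\rho(x)\le C(h/s)\,d(x+s\nu_k)$. Hence
$$\|\rho^{1/2}F(\cdot+s\nu_k)\|_{A_k}\le C(h/s)^{1/2}\|d^{1/2}F\|_\Omega .$$
Minkowski's inequality in (6) yields
$$\|\rho^{1/2}(Mw-w)\|_\Omega+h\|\rho^{1/2}\nabla(Mw-w)\|_\Omega+h^2\|\rho^{1/2}|Mw|_2\|_\Omega\le Ch^2 .$$
Take $\chi=I_hMw$ and use (2). The unweighted bounds follow from $\rho\ge h$.

(b) Take $w^h=Mw|_\Gamma$. For smooth $w$, restrict (6) to $\Gamma$ and apply Cauchy–Schwarz and (5). The general case follows by density. ∎

## 3. The projection defect

For $\varphi\in L^2(\Gamma)$ put
$$D(\varphi)=\Pi(\varphi)-\Pi(Q_h\varphi),$$
so that $\tilde u_h-u_h=D(\varphi_h)$. The next lemma needs no information about the level sets of $\varphi$.

**Lemma 5.** *If $\varphi=\varphi_0+\varphi_1+\varphi_2$, then*
$$\|D(\varphi)\|_{-1}\le C\big(\|\varphi_0\|_\Gamma+h\|\varphi_1\|_{H^1(\Gamma)}+h^2\|\varphi_2\|_{H^2_{\rm pw}(\Gamma)}\big).$$

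*Proof.* The map $D$ is Lipschitz on $L^2(\Gamma)$ with constant $2$, so we may assume $\varphi_0=0$. Put $S=h\|\varphi_1\|_{H^1(\Gamma)}+h^2\|\varphi_2\|_{H^2_{\rm pw}(\Gamma)}$ and let $\|w\|_{H^1(\Gamma)}\le1$. A subscript $E$ on a function denotes its mean over the face $E$. We have
$$\|\varphi-Q_h\varphi\|_\Gamma\,\|w-Q_hw\|_\Gamma\le CS.\tag{7}$$
Since $|D(\varphi)|\le|\varphi-Q_h\varphi|$, this bounds $(D(\varphi),w-Q_hw)_\Gamma$.

It remains to bound $(D(\varphi),Q_hw)_\Gamma$. Because $\Pi(t)=u_a+(t-u_a)_+-(t-u_b)_+$, it suffices to prove, for $\beta\in\{u_a,u_b\}$,
$$\sum_E|w_E|\,J(E)\le CS,\qquad J(E)=\int_E\big[(\varphi-\beta)_+-(\varphi_E-\beta)_+\big].$$

*Step 1: a nonnegative double integral.* Let $m_+$ and $m_-$ be the integrals over $E$ of the positive and negative parts of $\varphi-\beta$. Then
$$J(E)=m_+-(m_+-m_-)_+=\min(m_+,m_-).$$
Put $\sigma=1_{\{\varphi>\beta\}}$ and $B(x,x')=(\varphi(x')-\varphi(x))(\sigma(x')-\sigma(x))$. Then $0\le B\le|\varphi(x')-\varphi(x)|$, and
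$$\iint_{E\times E}B=2m_+|E\cap\{\varphi\le\beta\}|+2m_-|E\cap\{\varphi>\beta\}|\ge2|E|\,J(E).$$
Using $|w_E|\le|w(x)|+|w(x)-w_E|$ and Cauchy–Schwarz, we get
$$|w_E|\,J(E)\le\frac1{2|E|}\iint_{E\times E}B(x,x')|w(x)|\,dx\,dx'+\|\varphi-\varphi_E\|_E\|w-w_E\|_E.\tag{8}$$
By (7), the last terms sum to at most $CS$.

*Step 2: summation by parts.* Fix a patch. Write $\varphi_1,\varphi_2,w$ in its coordinates and extend them to $\mathbb R^{n-1}$, with comparable $H^1$, $H^2$ and $H^1$ norms respectively. Let $\psi_1,\psi_2$ be the first two extensions, and let $W$ be the absolute value of the third. Put $\psi=\psi_1+\psi_2$, $\sigma=1_{\{\psi>\beta\}}$ and $\delta_zF=F(\cdot+z)-F$.

Let $r=2^{-l}h$ with $l\ge0$, and consider the faces in this patch with $r/2<h_E\le r$. The sets $E\times E$ are disjoint, and $\delta_z\psi\,\delta_z\sigma\ge0$ everywhere. So we may enlarge the domain of integration, and the first terms on the right of (8) for these faces sum to at most
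$$Cr^{1-n}\int_{|z|\le Cr}I(z)\,dz,\qquad I(z)=\int_{\mathbb R^{n-1}}W\,\delta_z\psi\,\delta_z\sigma\,dx .$$
Since $W\delta_z\psi\in L^1$ and $0\le\sigma\le1$, a change of variables gives, with norms in $L^2(\mathbb R^{n-1})$,
$$I(z)=\int\sigma\,\delta_{-z}(W\delta_z\psi)\,dx\le\|W\|\,\|\delta_{-z}\delta_z\psi\|+\|\delta_{-z}W\|\,\|\delta_z\psi\| .$$
For $|z|\le Cr$ this is at most $C(r\|\psi_1\|_{H^1}+r^2\|\psi_2\|_{H^2})\le C2^{-l}S$. Summing over $l$ and over the patches completes the proof. ∎

## 4. The Ritz projection on the boundary

Write $a=a_{\bar u}$. Let $R$ and $R_0$ be the Ritz projections onto $V_h$ for $a$ and for the Neumann form $a_0$. For $w\in H^1(\Omega)$ and $\chi\in V_h$,
$$a(Rw-R_0w,\chi)=(\bar u(w-R_0w),\chi)_\Gamma,\qquad a_0(Rw-R_0w,\chi)=(\bar u(w-Rw),\chi)_\Gamma .$$
Therefore
$$\|Rw-R_0w\|_{H^1(\Omega)}\le C\min\big(\|w-R_0w\|_\Gamma,\|w-Rw\|_\Gamma\big).\tag{9}$$
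The Aubin–Nitsche argument gives
$$\|w-R_0w\|_\Omega\le Ch\|w-R_0w\|_{H^1(\Omega)}.\tag{10}$$

**Lemma 6.** *For $y\in H^2(\Omega)$ we have $\|y-R_0y\|_\Gamma\le Ch\|\mathfrak h\rho^{-1/2}|y|_2\|_\Omega$.*

*Proof.* Let $\|b\|_\Gamma=1$, and let $w$ solve $a_0(w,\cdot)=(b,\cdot)_\Gamma$. By (3), Lemma 4(a) applies to $w$ up to a constant factor; let $\chi$ be the resulting approximation. Put $\epsilon=w-R_0w$ and $\xi=\chi-R_0w\in V_h$. Céa's lemma and (10) give
$$\|\epsilon\|_{H^1(\Omega)}+\|\xi\|_{H^1(\Omega)}\le Ch^{1/2},\qquad\|\epsilon\|_\Omega+\|\xi\|_\Omega\le Ch^{3/2}.\tag{11}$$

Let $\rho_h=I_h\rho$. Then $\rho/2\le\rho_h\le2\rho$, and $|\rho_h|_2\le C$ in each element. Hence $\|\rho_h\xi\|_{H^2(T)}\le C\|\xi\|_{H^1(T)}$, and (2) gives
$$\|\rho_h\xi-I_h(\rho_h\xi)\|_{H^1(\Omega)}\le Ch^{3/2}.$$
By $\epsilon=(w-\chi)+\xi$ and Galerkin orthogonality,
$$\int_\Omega\rho_h|\nabla\epsilon|^2=\int_\Omega\rho_h\nabla\epsilon\cdot\nabla(w-\chi)+a_0\big(\epsilon,\rho_h\xi-I_h(\rho_h\xi)\big)-\int_\Omega\xi\,\nabla\epsilon\cdot\nabla\rho_h-\int_\Omega\rho_h\epsilon\xi .$$
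The first term on the right is at most $Ch\|\rho^{1/2}\nabla\epsilon\|_\Omega$. The others are $O(h^2)$ by (11). Thus $\|\rho^{1/2}\nabla\epsilon\|_\Omega+\|\rho^{1/2}\epsilon\|_\Omega\le Ch$. Finally, by (2),
$$(y-R_0y,b)_\Gamma=a_0(y-I_hy,\epsilon)\le Ch\|\mathfrak h\rho^{-1/2}|y|_2\|_\Omega .\qquad∎$$

Write $\|w\|_*=\|w\|_\Omega+\|w\|_\Gamma$. Lemma 6, (9) and (10) give
$$\|\bar y-R\bar y\|_*+\|\bar p-R\bar p\|_*\le C\mathcal E_h.\tag{12}$$

## 5. Proof of the upper bounds

### 5.1 Linearization

Let $G(F,b)\in H^1(\Omega)$ solve $a(G(F,b),\cdot)=(F,\cdot)_\Omega+(b,\cdot)_\Gamma$. Then
$$\|RG(F,b)\|_{H^1(\Omega)}\le C\big(\|F\|_\Omega+\|b\|_{L^{4/3}(\Gamma)}\big),\tag{13}$$
$$\|G(F,b)\|_{H^1(\Gamma)}+h^{-1}\|(R-I)G(F,b)\|_*\le C\big(\|F\|_\Omega+\|b\|_\Gamma\big).\tag{14}$$
Estimate (13) follows from the $L^4$ trace inequality. The $H^1(\Gamma)$ bound in (14) follows from (3), since $\bar u$ is bounded. For the remaining bound put $\epsilon=(I-R)G(F,b)$. By (3), Lemma 4(a) and Céa's lemma, $\|\epsilon\|_{H^1(\Omega)}\le Ch^{1/2}(\|F\|_\Omega+\|b\|_\Gamma)$. Apply this estimate to both arguments in
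$$\|\epsilon\|_\Omega^2+\|\epsilon\|_\Gamma^2=a\big(\epsilon,(I-R)G(\epsilon,\epsilon)\big).$$

For $v\in L^2(\Gamma)$ define
$$z_v=G(0,-v\bar y),\qquad\zeta_v=G(z_v,-v\bar p),\qquad Kv=\alpha^{-1}(\bar pz_v+\bar y\zeta_v)|_\Gamma .$$
The functions $z_v,\zeta_v$ are the derivatives of the state and the adjoint state in the direction $v$. Hence
$$j''(\bar u)[v,v]=\alpha\big(\|v\|_\Gamma^2-(Kv,v)_\Gamma\big).\tag{15}$$
Testing the equation for $z_{v'}$ with $\zeta_v$ gives
$$\alpha(Kv,v')_\Gamma=(\bar pz_v,v')_\Gamma+(\bar pz_{v'},v)_\Gamma-(z_v,z_{v'})_\Omega,\tag{16}$$
so $K$ is self-adjoint.

The traces of $\bar y$ and $\bar p$ lie in $W^{1,4}(\Gamma)$, so they are multipliers on $H^1(\Gamma)$. By (14), $K:L^2(\Gamma)\to H^1(\Gamma)$ is bounded. In particular $K$ is compact on $L^2(\Gamma)$. Moreover,
$$(z_v,F)_\Omega+(z_v,b)_\Gamma=-(v,\bar y\,G(F,b))_\Gamma ,$$
and the corresponding expression for $\zeta_v$ equals $(z_v,G(F,b))_\Omega-(v,\bar p\,G(F,b))_\Gamma$. So (14) yields
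$$\|z_v\|_*+\|\zeta_v\|_*+\|Kv\|_\Gamma\le C\|v\|_{-1}.\tag{17}$$

**Lemma 7.** *Let $u_h\in U_{ad}$ have discrete states $y_h,p_h$. Put $v=u_h-\bar u$, $\mu=h+\|v\|_\Gamma$ and $r=\varphi_h-\bar\varphi-Kv$. Then*
$$\|y_h-\bar y\|_{H^1(\Omega)}+\|p_h-\bar p\|_{H^1(\Omega)}\le C\mu,\tag{18}$$
$$\|y_h-\bar y-z_v\|_*+\|p_h-\bar p-\zeta_v\|_*+\|r\|_\Gamma\le C(\mathcal E_h+\mu^2).\tag{19}$$
*If $\bar y\equiv1$, then also $\|\alpha r-(R\bar p-\bar p)\|_\Gamma\le C\mu^2$.*

*Proof.* For $\chi\in V_h$,
$$a_{u_h}(y_h-R\bar y,\chi)=-(vR\bar y,\chi)_\Gamma,\qquad a_{u_h}(p_h-R\bar p,\chi)=(y_h-\bar y,\chi)_\Omega-(vR\bar p,\chi)_\Gamma .$$
Since $u_h\ge0$ and the Ritz errors of $\bar y,\bar p$ are $O(h)$ in $H^1(\Omega)$, (18) follows.

The discrete equations also read $y_h=R\bar y+RG(0,-vy_h)$ and $p_h=R\bar p+RG(y_h-\bar y,-vp_h)$. Consequently
$$\begin{aligned}y_h-\bar y-z_v&=(R-I)\bar y+(R-I)z_v+RG\big(0,-v(y_h-\bar y)\big),\\ p_h-\bar p-\zeta_v&=(R-I)\bar p+(R-I)\zeta_v+RG\big(y_h-\bar y-z_v,-v(p_h-\bar p)\big),\\ \alpha r&=\bar p(y_h-\bar y-z_v)+\bar y(p_h-\bar p-\zeta_v)+(y_h-\bar y)(p_h-\bar p).\end{aligned}$$
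By (14), $(R-I)z_v$ and $(R-I)\zeta_v$ are $O(\mu^2)$ in $\|\cdot\|_*$. By (18) and Hölder's inequality, $v(y_h-\bar y)$ and $v(p_h-\bar p)$ are $O(\mu^2)$ in $L^{4/3}(\Gamma)$, and the last product is $O(\mu^2)$ in $L^2(\Gamma)$. Now (12) and (13) give (19). If $\bar y\equiv1$, then $R\bar y=\bar y$, and the same identities give the last claim. ∎

### 5.2 Stability

**Lemma 8.** *Under (SSC), every sufficiently small $e\in L^2(\Gamma)$ satisfies*
$$\|e\|_\Gamma\le C\big\|e-K\big(\Pi(\bar\varphi+e)-\Pi(\bar\varphi)\big)\big\|_\Gamma .$$

*Proof.* Suppose not. Then there are $e_k$ with $0<t_k=\|e_k\|_\Gamma\to0$ and
$$e_k/t_k-Kw_k\to0,\qquad w_k=\big(\Pi(\bar\varphi+e_k)-\Pi(\bar\varphi)\big)/t_k .$$
Since $\|w_k\|_\Gamma\le1$ and $K$ is compact, a subsequence satisfies $w_k\rightharpoonup w$, and $e_k/t_k\to\xi:=Kw$ both in $L^2(\Gamma)$ and almost everywhere. In particular $\|\xi\|_\Gamma=1$.

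Then $w_k$ converges almost everywhere to the directional derivative of $\Pi$ at $\bar\varphi$ in the direction $\xi$. This identifies the weak limit:
$$w=\begin{cases}\xi&\text{where }u_a<\bar\varphi<u_b,\\ \max(\xi,0)&\text{where }\bar\varphi=u_a,\\ \min(\xi,0)&\text{where }\bar\varphi=u_b,\\ 0&\text{elsewhere.}\end{cases}$$
Thus $w\in\mathcal C$ and $w\xi=w^2$. By (15), $j''(\bar u)[w,w]=0$, so $w=0$. Then $\xi=Kw=0$, a contradiction. ∎

### 5.3 Proof of Theorem 1

**Part (b).** Use the notation of Lemma 7 and put $e=\varphi_h-\bar\varphi=Kv+r$. Since $\mathcal E_h\le Ch^{3/2}$, (19) gives $\|e\|_\Gamma\le C(\varepsilon+h)$. Since $\bar\varphi\in H^1(\Gamma)$,
$$\|v\|_\Gamma\le\|Q_h\varphi_h-\bar\varphi\|_\Gamma\le\|e\|_\Gamma+Ch,\qquad\text{so}\qquad\mu\le C(h+\|e\|_\Gamma).\tag{20}$$

In $\Omega$ we have $|\bar\varphi|_2\le C(\Lambda+|\nabla\bar y||\nabla\bar p|)$. By (4) and Lemma 4(b), there is $\bar\varphi^h$ with
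$$\|\bar\varphi-\bar\varphi^h\|_\Gamma+h^2\|\bar\varphi^h\|_{H^2_{\rm pw}(\Gamma)}\le Ch^{3/2}\big(\|\Lambda\|_{\Omega_{2h}}+h^{1/2}\big)\le C\mathcal E_h .$$
Apply Lemma 5 to the decomposition $\varphi_h=(r+\bar\varphi-\bar\varphi^h)+Kv+\bar\varphi^h$. Since $h\|Kv\|_{H^1(\Gamma)}\le C\mu^2$, we obtain
$$\|D(\varphi_h)\|_{-1}\le C(\mathcal E_h+\mu^2).\tag{21}$$

Next,
$$\Pi(\bar\varphi+e)-\Pi(\bar\varphi)=\tilde u_h-\bar u=v+D(\varphi_h).$$
Hence Lemma 8, (17) and (19)–(21) give
$$\|e\|_\Gamma\le C\|r-KD(\varphi_h)\|_\Gamma\le C\big(\mathcal E_h+\|e\|_\Gamma^2\big).$$
For small $\varepsilon$ and $h_0$ the quadratic term can be absorbed. Therefore
$$\|\tilde u_h-\bar u\|_\Gamma\le\|e\|_\Gamma\le C\mathcal E_h,$$
and $\mu\le Ch$ by (20). Finally, $\|v\|_{-1}\le\|e\|_\Gamma+\|D(\varphi_h)\|_{-1}\le C\mathcal E_h$. The estimates for $y_h$ and $p_h$ now follow from (17) and (19).

**Part (a).** This is the standard localization argument. We first show that $\bar u$ is a strict local minimizer. Otherwise there are $u_k=\bar u+t_kv_k\in U_{ad}$ with $t_k\downarrow0$, $\|v_k\|_\Gamma=1$, $v_k\rightharpoonup v$ and
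$$0\ge j(u_k)-j(\bar u)=t_kj'(\bar u)v_k+\tfrac\alpha2t_k^2\big(1-(Kv_k,v_k)_\Gamma+o(1)\big).$$
Since $j'(\bar u)v_k\ge0$, we get $j'(\bar u)v=0$ and $(Kv,v)_\Gamma\ge1\ge\|v\|_\Gamma^2$. Together with the sign conditions inherited from the $v_k$, this gives $v\in\mathcal C\setminus\{0\}$ and $j''(\bar u)[v,v]\le0$, contradicting (SSC).

Decrease $\varepsilon$ so that $\bar u$ is the unique minimizer of $j$ among admissible controls in the closed $\varepsilon$-ball around $\bar u$. Let $u_h$ minimize $j_h$ over the discrete admissible controls in this ball, which include $Q_h\bar u$ for small $h$.

Suppose $u_h\rightharpoonup u$ along a subsequence as $h\to0$. The discrete states are bounded in $H^1(\Omega)$. By compactness of the trace and of the embedding into $L^2(\Omega)$, we can pass to the limit in (1), so they converge in $L^2(\Omega)$ to the state of $u$. Hence
$$j(u)\le\liminf j_h(u_h)\le\limsup j_h(u_h)\le\lim j_h(Q_h\bar u)=j(\bar u).$$
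So $u=\bar u$ and $\|u_h\|_\Gamma\to\|\bar u\|_\Gamma$. Thus $u_h\to\bar u$ strongly, and the ball constraint is inactive for small $h$.

**Part (c).** By $(R_\theta)$, $h^{3/2}\|\Lambda\|_{\Omega_{2h}}\le Ch^{3/2+\theta}$. Suppose $\mathfrak h\le Ch\rho^\gamma$ with $\gamma\ge0$; this always holds for $\gamma=0$. Splitting $\Omega$ into the layers $2^lh\le\rho<2^{l+1}h$ gives
$$\|\mathfrak h\rho^{-1/2}\Lambda\|_\Omega^2\le Ch^2\sum_{l\ge0,\ 2^lh\le C}(2^lh)^{2\gamma+2\theta-1}.$$
In the three cases of (c), the sum is $O(h^{2\theta-1})$, $O(|\ln h|)$ and $O(1)$ respectively. ∎

### 5.4 Proof of Corollary 2

On a $C^3$ domain, the solution operator of $-\Delta w+w=F$, $\partial_nw=b$ maps
$$L^q(\Omega)\times W^{1-1/q,q}(\Gamma)\to W^{2,q}(\Omega),\qquad H^s(\Omega)\times H^{s+1/2}(\Gamma)\to H^{2+s}(\Omega)$$
for $1<q<\infty$ and $0\le s\le1$. This is [G, Theorems 2.4.2.7 and 2.5.1.1] together with interpolation. We apply it with $b=g-\bar u\bar y$ and $b=-\bar u\bar p$.

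By (3), $\bar y,\bar p\in H^1(\Gamma)$, and this space embeds in $L^r(\Gamma)$ for all $r<\infty$. Hence $\bar\varphi$, $\bar u$, $\bar u\bar y$ and $\bar u\bar p$ lie in $W^{1,r}(\Gamma)$ for all $r<2$, and so in $H^{1/2}(\Gamma)$. Thus $\bar y,\bar p\in H^2(\Omega)$ in both cases.

(i) The functions $\Pi(\bar\varphi)\bar y$ and $\Pi(\bar\varphi)\bar p$ now lie in $W^{1,6}(\Omega)$. Hence $\bar y,\bar p\in W^{2,\min(q,6)}(\Omega)$. If $q>6$, they are Lipschitz, and one more step gives $W^{2,q}(\Omega)$. So $(R_{1/2-1/q})$ holds.

(ii) The traces of $\bar y,\bar p,\bar\varphi$ lie in $H^{3/2}(\Gamma)$. The map $w\mapsto|w|$ preserves $H^t$ for $0<t<3/2$ [BM], so $\bar u\in H^{s+1/2}(\Gamma)$. This space is an algebra, so $\bar y,\bar p\in H^{2+s}(\Omega)$ and $(R_{1/2})$ holds.

Theorem 1 gives both assertions. ∎

**Remark 9 (additive Neumann control).** Theorem 1 also holds for the boundary condition $\partial_ny=g+u$, with $\bar\varphi=-\bar p/\alpha$ and $\varphi_h=-p_h/\alpha$. Take $a=a_0$, $z_v=G(0,v)$, $\zeta_v=G(z_v,0)$ and $Kv=-\zeta_v/\alpha$. Then $\alpha(Kv,v)_\Gamma=-\|z_v\|_\Omega^2$, so (SSC) is automatic. The identities in Lemma 7 become
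$$y_h-\bar y-z_v=(R-I)(\bar y+z_v),$$
$$p_h-\bar p-\zeta_v=(R-I)(\bar p+\zeta_v)+RG(y_h-\bar y-z_v,0),$$
and $-\alpha r$ is the trace of the second expression. These give (19), and the rest of the proof is unchanged.

## 6. Proof of Theorem 3

### 6.1 The example

Fix a smooth cutoff $\omega(x)=\omega_1(x_1)\omega_2(x_2)$ on $\overline\Sigma$. It equals $1$ on $[\frac14,\frac34]\times[0,\frac12]$ and vanishes near the left, right and top sides. Extend it by zero to $\overline\Omega$.

Let $Z\in C^\infty(\overline\Omega)$ solve $\Delta Z=|\Gamma|/|\Omega|$, $\partial_nZ=1$. If $\Omega=\Sigma$, take $Z=|x-(\frac12,\frac12)|^2$.

Put $Y=0$ if $\theta=1/2$. Otherwise put
$$Y=\omega\sum_{m\ge2}2^{-m(3/2+\theta)}\cos(2^m\pi x_1)\,b(2^mx_2),$$
where $b$ is smooth, equals $1$ near $0$, and vanishes on $[1,\infty)$. The series converges in $C^1$, and $\partial_nY=0$. In $\Sigma$, only terms with $2^mx_2<1$ contribute, so $|Y|_2\le Cx_2^{\theta-1/2}\le Cd^{\theta-1/2}$.

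For a large constant $c_0$ set
$$P=\frac1{c_0+Z+Y},\qquad\alpha=1,\qquad f=1,\qquad g=P|_\Gamma,\qquad y_d=1+\Delta P-P .$$
Choose $0<u_a<\min P$ and $u_b>\max P$. Since $\partial_nP=-P^2$, the control $\bar u=P|_\Gamma$ is stationary, with $\bar y=1$ and $\bar p=P$. We have $\Lambda\le Cd^{\theta-1/2}$, which gives $(R_\theta)$ and the stated $W^{2,q}$ regularity.

The bound $\|z_v\|_\Gamma\le C\|v\|_\Gamma$ holds with $C$ independent of $c_0$. So (15) and (16) give
$$j''(\bar u)[v,v]\ge(1-2C\max P)\|v\|_\Gamma^2,$$
and $j''(\bar u)$ is coercive for large $c_0$. If $\theta=1/2$, we also take $c_0$ so large that
$$-\Delta P=P^2\Delta Z-2P^3|\nabla Z|^2\ge c>0\quad\text{in }\Omega.\tag{22}$$

### 6.2 Reduction to the Ritz projection

We claim that
$$\|P-R_0P\|_\Gamma\le C\|\bar u-\tilde u_h\|_\Gamma+Ch^2.\tag{23}$$
Let $v=u_h-\bar u$ and $e=\varphi_h-P$. Theorem 1 gives $\mu\le Ch$. The last claim of Lemma 7 and (17) then yield
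$$\|P-RP\|_\Gamma\le\|e\|_\Gamma+C\|v\|_{-1}+Ch^2 .$$
Since $v=\big(\Pi(Q_h\varphi_h)-\Pi(Q_hP)\big)+(Q_hP-P)$ and $P\in H^1(\Gamma)$, we have $\|v\|_{-1}\le\|e\|_\Gamma+Ch^2$.

The function $P$ stays a fixed distance from both bounds. Therefore
$$|e-(\tilde u_h-\bar u)|=|P+e-\Pi(P+e)|\le Ce^2 .$$
In two dimensions the trace maps $H^1(\Omega)$ into $L^8(\Gamma)$, so (18) gives $\|e\|_{L^4(\Gamma)}\le Ch$. Hence $\|e\|_\Gamma\le\|\tilde u_h-\bar u\|_\Gamma+Ch^2$. Combining these estimates with (9) proves (23).

### 6.3 The case $\theta<1/2$

On each bottom edge of the grid, $\cos(2\pi Nx_1)$ is orthogonal to affine functions. Put $\ell(w)=\int_{1/4}^{3/4}w(x_1,0)\cos(2\pi Nx_1)\,dx_1$. Smoothness of $Z$ and orthogonality of the cosines give
$$\ell(1/P)=\tfrac14(2N)^{-3/2-\theta}+O(h^2).$$
The function $P$ is Lipschitz and bounded away from zero. So on an edge $E$ with midpoint value $P_E$,
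$$1/P=2/P_E-P/P_E^2+O(h^2).$$
Since $R_0P$ is affine on $E$, it follows that $|\ell(1/P)|\le C\|P-R_0P\|_\Gamma+Ch^2$. With (23), this proves (i).

### 6.4 The case $\theta=1/2$

We construct a discrete test function whose boundary flux has size $\sqrt L$ but whose mixed differences have total size $L$.

*Step 1: the test function.* Identify $(i,j)\in\mathbb Z\times\mathbb N_0$ with the point $(i/N,j/N)$. For lattice functions put
$$A(U,V)=\sum_em_e\,\delta_eU\,\delta_eV .$$
The sum runs over horizontal and vertical edges $e$, and $\delta_e$ is the difference along $e$. The weight is $m_e=1/2$ for edges in the row $j=0$, and $m_e=1$ otherwise.

Suppose $U,V\in V_h$, and one of them is supported in $\overline\Sigma$ away from the left, right and top sides. Then $(\nabla U,\nabla V)_\Omega=A(U,V)$ *for every choice of diagonals*, because each triangle contributes $\frac12\delta_eU\,\delta_eV$ for each of its two legs.

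For $k\in\mathcal K=\{4,8,16,\dots,N/2\}$ put $t_k=k\pi/N$, and define $\tau_k>0$ by $\sinh(\tau_k/2)=\sin(t_k/2)$. Then $\cosh\tau_k+\cos t_k=2$ and $t_k/2\le\tau_k\le t_k$. Let
$$\chi_{ij}=\sum_{k\in\mathcal K}\frac{\cos(it_k)\,e^{-j\tau_k}}{N\sinh\tau_k},\qquad X_{ij}=\omega(i/N,j/N)\,\chi_{ij}.$$
Each term of $\chi$ is discrete harmonic for $j\ge1$. At $j=0$ we have $(1-\cos t_k)+(1-e^{-\tau_k})=\sinh\tau_k$. So for finitely supported $U$,
$$A(U,\chi)=\frac1N\sum_iU_{i0}\sum_{k\in\mathcal K}\cos(it_k).\tag{24}$$

The $k$-th term of $\chi$ is bounded by $C/k$. Its differences are bounded by $CN^{-1}e^{-j\tau_k}$, so their $\ell^2$ norm over the edges in $\overline\Sigma$ is at most $Ck^{-1/2}$. Summing over $\mathcal K$ gives
$$|\chi|\le C,\qquad\sum_{e\subset\overline\Sigma}|\delta_e\chi|^2\le C.$$

Let $V\in V_h$, and let $V_e$ be its mean on $e$. The discrete product rule gives
$$A(V,X)=A(\omega V,\chi)+A(\omega,\chi V)-2\sum_em_eV_e\,\delta_e\omega\,\delta_e\chi .$$
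By (24) and orthogonality of the cosines on $0\le i<N$, the first term is bounded by $C\sqrt L\|V\|_\Gamma$. In the second, summation by parts puts second differences of size $O(N^{-2})$ on $\omega$; this includes the row $j=0$, near which $\omega$ does not depend on $x_2$. In the third, $|\delta_e\omega|\le C/N$. Both are therefore bounded by $C\|V\|_\Omega$. Thus
$$|A(V,X)|\le C\sqrt L\,\|V\|_\Gamma+C\|V\|_\Omega.\tag{25}$$

*Step 2: mixed differences.* Put $B_{ij}=X_{i+1,j+1}-X_{i+1,j}-X_{i,j+1}+X_{ij}$. For $N/4\le i<3N/4$ and $0\le j<N/2$,
$$B_{ij}=\sum_{k\in\mathcal K}\frac{\sin((i+\frac12)t_k)}{N\cosh(\tau_k/2)}\big(e^{-j\tau_k}-e^{-(j+1)\tau_k}\big).$$
Every $k\in\mathcal K$ is a multiple of $4$. So these sines are orthogonal on the stated range of $i$, with squared $\ell^2$ norm $N/4$. Also $\cosh(\tau_k/2)\le2$. Testing with the $k$-th sine gives
$$\sum_i|B_{ij}|\ge\tfrac18\big(e^{-j\tau_k}-e^{-(j+1)\tau_k}\big).$$
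Sum this over $N/(2k)\le j<N/k$. The right side telescopes to $(s_k-s_k^2)/8$, where $s_k=e^{-N\tau_k/(2k)}\in[e^{-\pi/2},e^{-\pi/4}]$. These ranges of $j$ are disjoint for the $L-2$ values of $k$. Hence
$$\sum_{i,j}|B_{ij}|\ge cL.\tag{26}$$

*Step 3: the choice of diagonals.* On a grid square with local coordinates $(s,t)\in[0,1]^2$, the two piecewise linear interpolants of $X$ differ by
$$B_{ij}\big(\min(s,t)-(s+t-1)_+\big).$$
The bracket is nonnegative and has mean $1/6$. Let $\mathcal T^+$ use in each square the diagonal giving the larger interpolant, and let $\mathcal T^-$ use the other one. The resulting finite element functions $X^\pm$, extended by zero, agree on $\Gamma$. By (22) and (26),
$$(-\Delta P,X^+-X^-)_\Omega\ge\frac c{6N^2}\sum_{i,j}|B_{ij}|\ge ch^2L.\tag{27}$$

Let $V^\pm=R_0^\pm P-I_h^\pm P$ on the two meshes. By (2) and (10), $\|V^\pm\|_\Omega+\|P-R_0^\pm P\|_\Omega\le Ch^2$. Galerkin orthogonality and Green's formula give
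$$A(V^\pm,X)=(-\Delta P,X^\pm)_\Omega+(\partial_nP,X^\pm)_\Gamma-A(P,X)+(P-R_0^\pm P,X^\pm)_\Omega .$$
The second and third terms are the same for both meshes, and the last is $O(h^2)$. Subtracting the two identities and using (25) and (27), we obtain
$$ch^2L\le C\sqrt L\,\big(\|V^+\|_\Gamma+\|V^-\|_\Gamma\big)+Ch^2 .$$
Since $\|P-I_h^\pm P\|_\Gamma\le Ch^2$, for large $L$ one of the two meshes satisfies
$$\|P-R_0P\|_\Gamma\ge ch^2\sqrt L .$$
As $L\simeq|\ln h|$, (23) proves (ii). ∎

The last inequality also shows that the rate $h^2|\ln h|^{1/2}$, which Lemma 6 gives for the boundary error in the plain Neumann problem with a smooth solution, is sharp.
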